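# The sharp Siegel–Sternberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regularity lost when an ultradifferentiable map is linearized at a nonresonant saddle. The loss is a dilation of the weight sequence by an explicit spectral ratio $\kappa\ge2$. If the small divisors are at most exponentially small, Gevrey-$s$ germs are linearizable in the Gevrey class $1+\kappa(s-1)$, and in general in no smaller one. This corrects the theorems of Stolovitch and Pöschel, which assert no loss under Bruno's condition. We also replace Bruno's condition by a weaker one, which is necessary and sufficient in the plane. For formal series we solve a problem of Carletti and Marmi in all strongly non-quasianalytic classes.

## 1. Introduction

### Setting

For a smooth map $f$ put $[f]_n(z)=\|D^nf(z)\|/n!$, using multilinear operator norms. Write $u_n\preceq v_n$ if $u_n\le C^{n+1}v_n$ for some $C$.

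A *weight* is a positive sequence $m=(m_n)_{n\ge0}$ whose quotients $\alpha_n=m_n/m_{n-1}$ are nondecreasing. We extend it to a function $m(x)$, $x\geq0$, by interpolating $\log m$ linearly. A germ is in $E^m$ if $[f]_n\preceq m_n$ uniformly near $0$. A formal series is in $F^m$ if its coefficients of degree $n$ are $\preceq m_n$. The Gevrey class $G^s$ has $m_n=n!^{s-1}$.

A weight is *derivation closed* if $m_{n+1}\preceq m_n$. It is *strongly non-quasianalytic* (SNQ; "strongly non-analytic" in [P]) if for some $S$
$$\sum_{k\ge n}\frac1{k\alpha_k}\le\frac S{\alpha_n}\qquad(n\ge1).$$
Gevrey weights with $s>1$ have both properties. The product of an SNQ weight and any weight is SNQ.

Let $g=\Lambda+O(|z|^2)$ be a germ in dimension $d$, with $\Lambda$ invertible and diagonalizable over $\mathbb C$. Let $\lambda_1,\dots,\lambda_d$ be its eigenvalues. We call $\Lambda$ *nonresonant* if
$$\Omega(n)=\max_{2\le|k|\le n}\ \max_i|\lambda^k-\lambda_i|^{-1}$$
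is finite for all $n\ge 2$. A *linearization* is a local diffeomorphism $\phi$ fixing $0$ with $g\circ\phi=\phi\circ\Lambda$.

A real $\Lambda$ is a *saddle* if it has eigenvalues inside and outside the unit circle, and none on it. Let $a_-\le a_+$ be the extreme values of $-\log|\lambda_i|$ over $|\lambda_i|<1$. Let $b_-\le b_+$ be the extreme values of $\log|\lambda_i|$ over $|\lambda_i|>1$. Define
$$\boxed{\ \kappa=1+\max\Big(\frac{b_+}{a_-},\frac{a_+}{b_-}\Big)\ \ge 2.\ }$$

### Previous results

Siegel [Si] and Bruno [B] linearized analytic germs, the latter under the condition $\sum2^{-\nu}\log\Omega(2^{\nu+1})<\infty$. Sternberg [Ste] linearized all real smooth nonresonant germs.

Carletti and Marmi [CM] proved for $d=1$ that, under Bruno's condition, the formal linearization of $g\in F^m$ lies in $F^m$. Carletti [C] treated higher dimensions. Carletti and Marmi asked whether Bruno's condition is necessary in a given class $F^m$; they showed that it is not necessary in certain intersections of Gevrey classes. The recent treatment of Gaivão and Morgadinho [GM] also assumes Bruno's condition.

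For actual conjugacies, Stolovitch [Sto] states that a hyperbolic, formally linearizable $G^s$ vector field satisfying Bruno's condition is $G^s$-linearizable. The most general statement I know is the main theorem of Pöschel [P] (I refer to the arXiv version). It asserts that a nonresonant $g\in E^m$ has a linearization in $E^{mw}$ whenever $mw$ is an SNQ weight and
$$\sum_{0\le\nu\le\log_2n}\frac{\log\Omega(2^{\nu+1})}{2^\nu}\le C+\frac{\log w_n}n\qquad(n\ge2).\tag{P}$$

**For saddles, these last two statements are false.** Section 2 gives a short counterexample. In Part II of the proof in [P], the error is the estimate $\|g\|^m_{K,r}\le\theta r$ with $\theta<1$, which fails in the expanding directions. We prove the optimal replacement and weaken the arithmetic hypothesis.

### New results

**Theorem A (linearization).** Let $\Lambda$ be a nonresonant saddle. Suppose that either

- (a) $m$ is an SNQ weight, $w$ is a weight, and $\Omega(n)^{d-1}\preceq w_n$; or
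- (b) $m$ is a weight, $w$ is a positive sequence satisfying (P), and $mw$ is an SNQ weight.

Then every $g\in E^m$ with linear part $\Lambda$ has a linearization in $E^v$, where
$$v_n=(mw)(\kappa n+c)$$
and $c$ depends only on $\Lambda$. If $mw$ is derivation closed, one can take $c=0$.

**Theorem B (the dilation is sharp for every saddle).** Let $\Lambda$ be a nonresonant saddle and $m$ an SNQ weight. There is $g\in E^m$, with $g-\Lambda$ flat at $0$, that has the following property. For every smooth linearization $\phi$ and every neighbourhood $U$ of $0$ there is $\varepsilon>0$ such that
$$\sup_U\,[\phi]_n\ge\varepsilon^n\,m_{\lfloor\kappa n\rfloor}\quad\text{for all large }n.$$

Since $m_n^2\preceq m_{\lfloor\kappa n\rfloor}$ and $m_n^{1/n}\to\infty$, no linearization of this $g$ is in $E^m$.

**Theorem C (exact criterion in the plane).** Let $\Lambda$ be a nonresonant saddle in $\mathbb R^2$. Let $m,w$ be derivation closed weights, with $m$ SNQ, and put $v_n=(mw)(\kappa n)$. Every $g\in E^m$ with linear part $\Lambda$ has a linearization in $E^v$ if and only if $\Omega(n)\preceq w_n$.

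**Theorem D (formal linearization).** Let $\Lambda\in GL(d,\mathbb C)$ be diagonalizable and nonresonant. Put $d_*=d$ if all $|\lambda_i|=1$, and $d_*=d-1$ otherwise. Let $m$ be an SNQ weight and $w$ a weight. If $\Omega(n)^{d_*}\preceq w_n$, then every $g\in F^m$ with linear part $\Lambda$ has its formal linearization in $F^{mw}$. Conversely, this conclusion implies $\Omega(n)\preceq w_n$.

Thus in every dimension, formal linearization preserves $F^m$ **if and only if $\Omega(n)\le C^n$**. For $d=1$ and a rotation number with continued fraction denominators $q_j$, this reads $\sup_j q_j^{-1}\log q_{j+1}<\infty$. Bruno's condition requires the sum of these numbers to be finite. This answers the question of [CM] for all SNQ classes.

For Gevrey classes, Theorems A–C give the following.

**Corollary.** Let $\Lambda$ be a nonresonant saddle and $s>1$. Consider the property that all $G^s$ germs with linear part $\Lambda$ are $G^{s'}$-linearizable.

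1. If $\Omega(n)\le C^n$, the property holds if and only if $s'\ge1+\kappa(s-1)$.
2. If $d=2$, it holds if and only if $s'=1+\kappa(s-1+\delta)$ with $\delta\ge0$ and $\Omega(n)\preceq n!^\delta$.

I do not claim that the shift $c$ is optimal, nor the exponent $d-1$ when $d\ge3$ and $\Omega$ grows superexponentially. Jordan blocks are not treated; the proof in [P] also uses diagonalizability.

**Sources of the methods.** I use the majorant norms of [P] and Moser's homotopy method, as in [R, Sto, P]. The counting argument descends from Siegel and Bruno; see [FMS] for tree expansions. The inductive choice of coefficients in the lower bounds goes back to Cremer [Cr]. The role of spectral ratios in finite smoothness is classical [Se].

## 2. An explicit example

This section is independent of the rest. Let $F(t)=e^{-1/t}$, $h=F(x^2+y^2)$, and
$$V=-x\,\partial_x+\sqrt2\,y\,\partial_y+\big(-\sqrt3\,z+h(x,y)\big)\partial_z .$$
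The eigenvalues are nonresonant and Diophantine. At distance $\rho$ from $0$, Cauchy's estimate gives $[h]_n\le(C/\rho)^ne^{-1/(2\rho^2)}\preceq n!^{1/2}$. So $V\in G^{3/2}$.

Take any smooth linearizing coordinates, normalized to be tangent to the identity. The third coordinate is $z+U$, where $U$ is flat by nonresonance and $VU+\sqrt3\,U=-h$. Expand $U\sim\sum U_n(x,z)y^n$ and $h\sim\sum h_n(x)y^n$. With $V_0=V|_{y=0}$ and $p=\sqrt2\,n+\sqrt3$,
$$(V_0+p)U_n=-h_n-\sum_{j<n}h_{n-j}\,\partial_zU_j .$$
Since $V_0$ is a hyperbolic sink, $V_0+p$ is injective on flat germs. By induction, $U_n$ is independent of $z$ and
$$U_n=|x|^p\int_0^{|x|}h_n(t)\,t^{-p-1}dt .$$

For $n=2k$ we have $h_n(t)=F^{(k)}(t^2)/k!$. Substituting for $t^2$ and integrating by parts $k$ times gives
$$\int_0^\infty h_n(t)\,t^{-p-1}dt=\frac12\binom{p/2+k}{k}\,\Gamma\Big(\frac{p+n}2\Big).$$
Also $|h_n(t)|\le t^{-n}$, because $|F|\le1$ in the right half-plane. Hence, for fixed $x>0$ and large even $n$,
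$$U_n\ge\tfrac12x^p\,\Gamma\big(\tfrac{p+n}2\big)-x^{-n}\ge\varepsilon^n\,n!^{(1+\sqrt2)/2}.$$
So $V$ has no $G^{s'}$ linearization with $s'<1+(1+\sqrt2)/2$. This is the threshold $1+\kappa(s-1)$ for $s=3/2$ and $\kappa=1+\sqrt2$.

## 3. Norms and cut-off functions

Multiplying a weight by $C\rho^n$ and changing its zeroth term affects neither our hypotheses nor our conclusions. We may therefore normalize weights by $m_0=m_1=m_2=1$.

Let $v$ be a weight with $v_0=v_1=1$. Put
$$\langle F\rangle_{z,r}=\sum_{n\ge1}\frac{[F]_n(z)}{v_n}r^n,\qquad \|F\|_{z,r}=|F(z)|+\langle F\rangle_{z,r}.$$
Log-convexity gives $v_jv_k\le v_{j+k-1}\le v_{j+k}$ for $j,k\ge1$. Hence $v_lv_{k_1}\cdots v_{k_l}\le v_{k_1+\dots+k_l}$. Multiplying and composing Taylor series now gives
$$\|FG\|_{z,r}\le\|F\|_{z,r}\|G\|_{z,r},\qquad \langle F\circ G\rangle_{z,r}\le\langle F\rangle_{G(z),\langle G\rangle_{z,r}}.\tag{1}$$
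These inequalities also hold when all sums are truncated at a fixed order. In particular $E^v$ is closed under composition. The inverse of an $E^v$ diffeomorphism is again of class $E^v$ [K].

Now let $m$ be SNQ. For integers $Q\geq 2$ we have $S/\alpha_n\ge(\log Q)/\alpha_{Qn}$. Thus $\alpha_{Qn}\ge2\alpha_n$ for a fixed large $Q$. So for some $\varepsilon_0>0$,
$$\alpha_k\ge\tfrac12(k/j)^{\varepsilon_0}\alpha_j\qquad(k\ge j).\tag{2}$$

For $t\ge1$ define
$$\beta_n(t)=\prod_{k=1}^n\max(1,\alpha_k/t),\qquad H(t)=\prod_{k\ge1}\min(1,\alpha_k/t).$$
Both are nonincreasing in $t$, and $\beta(t)$ is a weight. Moreover
$$H(t)\beta_n(t)=\min_{p\ge n}m(p)\,t^{-p},\tag{3}$$
where $p$ may range over the reals. If $\alpha_N\le t\le\alpha_{N+1}$, the minimum is attained at $p=\max(n,N)$.

**Lemma 1.** Let $m$ be SNQ and $0<\vartheta<1$. There is $C\geq1$ with the following property. For $N\ge1$, $\alpha_N\le t\le\alpha_{N+1}$ and $R>0$, there is a smooth $\chi$, equal to $1$ on $|z|\le\vartheta R$ and supported in $|z|<R$, with
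$$[\chi]_n\le e^N(C/R)^n\beta_n(t).\tag{4}$$
If $t=\alpha_N$, $\sigma=R\alpha_N$, and $P$ is a homogeneous polynomial of degree $N$ with $[P]_N\le m_N$, then
$$[P\chi]_n\le(2e\sigma)^N(2C/\sigma)^nm_n.\tag{5}$$

*Proof.* We use [H, Theorem 1.4.2]. If $(d_n)$ is positive and nonincreasing with sum less than $(1-\vartheta)R$, it provides such a cut-off with $\|D^n\chi\|\le C^n/(d_1\cdots d_n)$, where $C$ depends only on the dimension.

Take $d_n=1/N$ for $n\le N$ and $d_n=t/(n\alpha_n)$ for $n>N$. The sum is at most $1+S$. Applying the theorem to $(1-\vartheta)Rd_n/(2+S)$ gives
$$[\chi]_n\le\frac{(C/R)^n}{n!\,d_1\cdots d_n}.$$
Now $1/(n!\,d_1\cdots d_n)$ equals $N^n/n!$ for $n\le N$, and $\beta_n(t)N^N/N!$ for $n>N$. This proves (4).

On $|z|\le R$ we have $[P]_j\le2^Nm_NR^{N-j}$. Leibniz' rule gives $[P\chi]_n\le(2e)^Nm_NR^N(2C/R)^n\beta_n(t)$. Finally $m_NR^N=\sigma^NH(t)$, and $H(t)\beta_n(t)t^n\le m_n$ by (3). ∎

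This yields the Borel theorem of Petzsche [Pe] in several variables: *for SNQ $m$, every series in $F^m$ is the Taylor series of an $E^m$ germ.* Indeed, if the homogeneous parts satisfy $[P_N]_N\le A^Nm_N$ for $N\geq 1$, take $P_0+\sum P_N\chi_N$ with $\sigma=1/(4eA)$.

## 4. The formal problem

Diagonalize $\Lambda$ and write $\lambda_i=e^{\omega_i}$. For $\nu\in\mathbb Z^d$ put
$$\delta(\nu)=\operatorname{dist}(\nu\cdot\omega,\,2\pi \mathrm i\mathbb Z).$$
This function is even and subadditive. For $q\ge1$ define
$$\mathcal N_q=\{k-e_i: k\in\mathbb N^d,\ 2\le|k|\le q+1,\ 1\le i\le d\},\qquad \ell(q)=\max_{\nu\in\mathcal N_q}\log^+\frac1{\delta(\nu)}.$$
The numbers $\log^+|\lambda^k-\lambda_i|^{-1}$ and $\log^+\delta(k-e_i)^{-1}$ differ by a bounded amount. Thus $\ell(q)=\log\Omega(q+1)+O(1)$.

For $1\le p\le n$ put
$$\gamma(p)=\frac{\log m_{p+1}}p,\qquad B(p,n)=\sum_{q\ge p}\frac{\ell(\min(q,n))}{q(q+1)} .$$
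The function $\gamma$ is nondecreasing. The next lemma shows that a coefficient of $g$ of degree $p+1$ is charged only for the tail $q\ge p$ of the Bruno sum.

**Lemma 2.** Let $m$ be any weight and $g\in F^m$. The coefficients of degree $n+1$ of the formal linearization tangent to the identity are bounded by
$$C^n\exp\Big(n\max_{1\le p\le n}\big(\gamma(p)+B(p,n)\big)\Big).$$

*Proof.* Iterate the equation $\phi\circ\Lambda-\Lambda\phi=(g-\Lambda)\circ\phi$. This expresses each coefficient of degree $n+1$ as a sum over plane rooted trees with $n+1$ leaves. Each vertex $v$ has a colour $i_v\in\{1,\dots,d\}$. Each internal vertex has $n_v+1\ge2$ children, so $\sum n_v=n$. There are at most $C^n$ such trees.

Let $k_v\in\mathbb N^d$ count the leaves below $v$ by colour, and put $\nu_v=k_v-e_{i_v}$. The value of a tree is a product over its internal vertices. The factor at $v$ is a coefficient of $g$ of degree $n_v+1$, divided by $\lambda^{k_v}-\lambda_{i_v}$. So the logarithm of the modulus of the value is at most
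$$Cn+\sum_vn_v\gamma(n_v)+\sum_v\log^+\frac1{\delta(\nu_v)} .$$
It suffices to bound the last sum by $Cn+\sum_vn_vB(n_v,n)$.

Fix $s>0$ and *mark* the internal vertices with $\delta(\nu_v)<e^{-s}$. For marked $v$, let $\Gamma_v$ be the subtree rooted at $v$, cut off at the first marked vertices met below $v$. These become leaves of $\Gamma_v$. The sets $\Gamma_v^\circ$ of internal vertices of these subtrees are disjoint.

Put $q_v=\sum_{u\in\Gamma_v^\circ}n_u\le n$. Then $\Gamma_v$ has $q_v+1$ leaves. If $k'$ counts them by colour, then
$$k'-e_{i_v}=\nu_v-\sum_{u\text{ marked leaf of }\Gamma_v}\nu_u .$$
This vector lies in $\mathcal N_{q_v}$ and has $\delta<(q_v+2)e^{-s}$. Therefore
$$s<L_q:=\ell(\min(q,n))+\log(q+2)\qquad\text{for all }q\ge q_v .$$
Since $1/q_v=\sum_{q\ge q_v}1/(q(q+1))$ and $q_v\ge n_u$ for $u\in\Gamma_v^\circ$,
$$1=\sum_{u\in\Gamma_v^\circ}\frac{n_u}{q_v}\le\sum_{u\in\Gamma_v^\circ}n_u\sum_{q\ge n_u}\frac{\mathbf 1_{s<L_q}}{q(q+1)} .$$
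Sum over the marked vertices and integrate over $s>0$. This gives
$$\sum_v\log^+\frac1{\delta(\nu_v)}\le\sum_un_u\sum_{q\ge n_u}\frac{L_q}{q(q+1)}\le\sum_un_u\big(B(n_u,n)+C\big).\qquad∎$$

The next lemma says that, up to polynomial factors, there are at most $d_*$ record small divisors of order at most $n$.

**Lemma 3.** For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $1\le p\le n$,
$$B(p,n)\le d_*\max_{q\le n}\frac{\ell(q)}q+\varepsilon\log\frac np+C_\varepsilon .$$

*Proof.* Put $D=d!\,(n+1)^d$ and $K=C_0D$, where $C_0>d$ is large and depends only on $\Lambda$. We claim that there are no $\nu^0,\dots,\nu^{d_*}\in\mathcal N_n$ with
$$\delta(\nu^0)\le1/K,\qquad\delta(\nu^{j+1})\le\delta(\nu^j)/K .$$

Suppose such vectors are linearly dependent. Cramer's rule gives a nontrivial integer relation $\sum c_j\nu^j=0$ with $|c_j|\le D$. Let $j$ be the first index with $c_j\ne0$. Since $|c_j|\delta(\nu^j)\le1$, we have $\delta(c_j\nu^j)=|c_j|\delta(\nu^j)$. Thus
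$$0<\delta(\nu^j)\le\delta(c_j\nu^j)\le\sum_{i>j}|c_i|\delta(\nu^i)\le\frac{dD}K\delta(\nu^j),$$
a contradiction.

So the vectors are independent, which is impossible if $d_*=d$. If $d_*=d-1$, they form an invertible integer matrix, and $|\nu^j\cdot\operatorname{Re}\omega|\le1/K$ for all $j$. Cramer's rule gives $\|\operatorname{Re}\omega\|_\infty\le d/C_0$. As $\operatorname{Re}\omega\ne0$, this fails for large $C_0$. The claim follows.

Put $\Delta=\log K$. Let $q_1$ be the first $q\le n$ with $\ell(q)\ge\Delta$. Let $q_{j+1}$ be the first $q\le n$ with $\ell(q)\ge\ell(q_j)+\Delta$. By the claim, there are at most $d_*$ such indices. For all $q$,
$$\ell(\min(q,n))\le\min(\Delta,\ell(q))+\sum_{q_j\le q}\ell(q_j).$$
Hence, for any integer $M\geq1$,
$$B(p,n)\le\ell(M)+\frac\Delta{\max(p,M)}+\sum_j\frac{\ell(q_j)}{q_j}.$$
Finally $\Delta\le d\log(n/p)+d\log p+C$. So the middle term is at most $(d/M)\log(n/p)+C$. Choose $M\ge d/\varepsilon$. ∎

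**Proof of Theorem D.** We have $\gamma(p)=\int_0^1\log\alpha_{\lceil pu\rceil+1}\,du$. Also $(\lceil nu\rceil+1)/(\lceil pu\rceil+1)\ge nu/(2p)$. So (2) gives
$$\gamma(p)+\varepsilon_0\log(n/p)\le\gamma(n)+C\qquad(p\le n).$$
Since $q^{-1}\log w_{q+1}$ is nondecreasing, the hypothesis gives
$$d_*\max_{q\le n}\frac{\ell(q)}q\le C+\frac{\log w_{n+1}}n.$$
Lemma 3 with $\varepsilon=\varepsilon_0$ now shows that
$$\gamma(p)+B(p,n)\le C+\frac{\log(m_{n+1}w_{n+1})}n .$$
By Lemma 2, the linearization is in $F^{mw}$.

For the converse, note that $(\lambda^k-\lambda_i)\phi_{k,i}$ equals $g_{k,i}$ plus a function of the coefficients of $g$ of lower degree. Choose $g_{k,i}=\pm m_{|k|}$ inductively so that $|\phi_{k,i}|\ge m_{|k|}/|\lambda^k-\lambda_i|$. As $w$ is nondecreasing, $\phi\in F^{mw}$ forces $\Omega(n)\preceq w_n$. ∎

**Remark 4.** The formal linearization is also in $F^{mw}$ under hypothesis (b) of Theorem A. Indeed, grouping the terms of $B(1,n)$ according to $2^\nu<q+1\le2^{\nu+1}$ gives
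$$B(1,n)\le C+\sum_{0\le\nu\le\log_2(n+1)}2^{-\nu}\log\Omega(2^{\nu+1}).$$
By (P), $e^{nB(1,n)}\le C^nw_{n+1}$. Now apply Lemma 2, using $\gamma(p)+B(p,n)\le\gamma(n)+B(1,n)$.

## 5. Removing flat terms

Let $\Lambda$ be a saddle. Write $z=(x,y)$ for the stable and unstable components. On each of the two subspaces choose a Euclidean norm for which $\Lambda$ is normal. Put $|z|=\max(|x|,|y|)$. Then $\|\Lambda\|=e^{b_+}$ and $\|\Lambda^{-1}\|=e^{a_+}$. Set
$$L=2+\max(e^{a_+},e^{b_+}),\qquad c=1+\frac{\log L}{\min(a_-,b_-)} .$$

**Proposition 5.** Let $m$ be SNQ. Let $g_0,g_1\in E^m$ fix $0$ and have the same Taylor series there. Suppose their linear part is a saddle $\Lambda$, possibly resonant. Then $g_1\circ\phi=\phi\circ g_0$ for a local diffeomorphism $\phi\in E^v$, where $v_n=m(\kappa n+c)$.

*Proof.* Constants below do not depend on $i,j,n,\tau,z$.

**Step 1: globalization.** After conjugating by a dilation we may assume that
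$$[g_0]_n+[g_1]_n\le\varepsilon^nm_n\qquad(n\ge2,\ |z|\le1),$$
with $\varepsilon$ as small as we wish. Put $h=g_1-g_0$.

For $j\ge0$ let $N_j$ be the largest $N$ with $\alpha_N\le2^j$. On each of the two subspaces, let $\theta_j$ be the cut-off of Lemma 1 with $t=2^j$, $N=N_j$, $R=2^{-j}$ and $\vartheta=1/2$. Put $\Theta=\theta_0(x)\theta_0(y)$ and
$$f_\tau=\Lambda+\Theta\cdot(g_0-\Lambda+\tau h),\qquad0\le\tau\le1 .$$

For small $\varepsilon$ these are diffeomorphisms of $\mathbb R^d$. The maps $f_\tau^{\pm1}-\Lambda^{\pm1}$ are compactly supported, are $O(|z|^2)$, and are as $C^1$-small as we wish. Apply the inverse function theorem in $E^m$ to $(\tau,z)\mapsto(\tau,f_\tau(z))$. By compactness, there is $A$ with
$$[f_\tau^{\pm1}]_n\le A^nm_n\qquad(n\ge1)\tag{6}$$
on $\mathbb R^d$.

**Step 2: splitting.** By telescoping, $\Theta h=\sum_{j\ge0}(h_j^s+h_j^u)$, where
$$h_j^s=\big(\theta_j(x)-\theta_{j+1}(x)\big)\theta_j(y)\,h,\qquad h_j^u=\theta_{j+1}(x)\big(\theta_j(y)-\theta_{j+1}(y)\big)h .$$
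Write $t=2^j$. On the support of $h_j^s$ we have $1/(4t)\le|x|\le1/t$ and $|y|\le1/t$. The same holds for $h_j^u$ with $x$ and $y$ exchanged.

Let $|z|\le1/t$ and $p=\max(n,N_{j+1})$, and assume $4\varepsilon\le e^{-2}$. Since $h$ is flat, Taylor's formula and (3) give
$$[h]_n(z)\le\binom pn\varepsilon^pm_pt^{n-p}\le(4\varepsilon)^pt^nH(2t)\beta_n(2t)\le e^{-2N_{j+1}}t^nH(t)\beta_n(t).$$
The exponential factor cancels those in (4) for the two cut-offs. By Leibniz' rule,
$$[h_j^s]_n+[h_j^u]_n\le C^{n+1}t^nH(t)\beta_n(t).\tag{7}$$

**Step 3: the main estimate.** Put $Y_j^{s}=(Df_\tau)^{-1}h_j^{s}$ and $Y_j^{u}=(Df_\tau)^{-1}h_j^{u}$. Write $f^*Y=(Df)^{-1}\,Y\circ f$. Let $(f,Y,a,b)$ be either
$$(f_\tau,Y_j^s,a_-,b_+)\quad\text{or}\quad(f_\tau^{-1},Y_j^u,b_-,a_+).$$
We claim that
$$\sum_{i\ge0}\big[(f^i)^*Y\big]_n(z)\le C^{n+1}\,2^{-j}\,v_n\qquad(|z|\le1).\tag{8}$$
We treat the first case. For the second, exchange $x$ and $y$.

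*Which times contribute.* Write $z_l=f^l(z)=(x_l,y_l)$. The $i$-th term vanishes unless $z_i\in\operatorname{supp}Y$, so assume this. For small $\varepsilon$, the cone $\{|y|>4|x|\}$ is forward invariant. On its complement, $f$ contracts $|x|$ by at least the factor $e^{-a/2}$.

Hence $|y_l|\le4|x_l|$ for all $l\le i$, and $\sum_{l\le i}|z_l|\le C$. It follows that $|x_{l+1}|\le e^{-a}(1+C|z_l|)|x_l|$, and so $|x_i|\le Ce^{-ai}$. Since $|x_i|\ge1/(4t)$,
$$e^{ai}\le Ct.\tag{9}$$

*Norms adapted to the scale.* Use the norms of Section 3 for the weight $n\mapsto\beta_{n+1}(t)$, whose first two terms equal $1$. Note that $m_n\le t^{n-2}\beta_n(t)$ for $n\ge2$. Thus (6) and (7) give $c_1>0$ such that, for all $\zeta\in\mathbb R^d$ and $r\le c_1/t$,
$$\langle f_\tau^{\pm1}\rangle_{\zeta,r}\le\big(\|\Lambda^{\pm1}\|+C|\zeta|+Cr\big)r,\qquad \|D(f_\tau^{\pm1})\|_{\zeta,r}\le L,\qquad\|Y\|_{\zeta,r}\le CH(t).\tag{10}$$
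For the last bound, use $(Df_\tau)^{-1}=D(f_\tau^{-1})\circ f_\tau$ and (1), decreasing $c_1$ if necessary.

Let $r_0=c_2e^{-bi}/t$ and $r_l=\langle f^l\rangle_{z,r_0}$. As long as $r_0,\dots,r_{l-1}\le c_1/t$, inequalities (1) and (10) give
$$r_l\le e^{bl}r_0\exp\Big(C\sum_{k<l}(|z_k|+r_k)\Big).$$
Fix a uniform constant $C_1\ge\exp\big(C(1+\sum_{k\le i}|z_k|)\big)$. Choose $c_2$ with $C_1c_2\le\min(c_1,1-e^{-b})$. Induction then gives $r_l\le C_1e^{bl}r_0\le c_1/t$ for all $l\le i$.

By the chain rule,
$$(f^i)^*Y=\big(D(f^{-1})\circ f\big)\cdots\big(D(f^{-1})\circ f^i\big)\cdot Y\circ f^i .$$
So $\|(f^i)^*Y\|_{z,r_0}\le CL^iH(t)$, and therefore
$$\big[(f^i)^*Y\big]_n(z)\le CL^i\,H(t)\beta_{n+1}(t)\,\big(te^{bi}/c_2\big)^n .$$
For the indices $i$ satisfying (9), we have $te^{bi}\le Ct^\kappa$ and $\sum_iL^i\le Ct^{c-1}$. Since $\kappa n+c\ge n+1$, (3) gives
$$H(t)\beta_{n+1}(t)\le v_n\,t^{-\kappa n-c}.$$
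These bounds prove (8).

**Step 4: integration.** Define
$$X_\tau=\sum_{j\ge0}\Big(-\sum_{i\ge0}(f_\tau^i)^*Y_j^s+\sum_{i\ge1}(f_\tau^{-i})^*Y_j^u\Big).$$
On the unit ball the inner sums are finite by (9), and they vanish near $0$. By (8), the series converges with all $z$-derivatives, uniformly in $(\tau,z)$. So $X_\tau$ is flat at $0$ and $[X_\tau]_n\le C^{n+1}v_n$.

Telescoping gives $f_\tau^*X_\tau-X_\tau=(Df_\tau)^{-1}\Theta h$ near $0$. That is,
$$X_\tau\circ f_\tau=Df_\tau\cdot X_\tau+\partial_\tau f_\tau .$$
Let $\phi_\tau$ be the flow of $X_\tau$ with $\phi_0=\mathrm{id}$. It is defined near $0$ for $0\le\tau\le1$ and is smooth in $z$. Both $f_\tau\circ\phi_\tau$ and $\phi_\tau\circ f_0$ solve $\dot u=X_\tau(u)$ with initial value $f_0$. Hence $g_1\circ\phi_1=\phi_1\circ g_0$ near $0$.

It remains to show that $\phi_1\in E^v$. Normalize $v$ and use its norms. There is $r_*>0$ with $\langle X_\tau\rangle_{z,r}\le Cr$ for $r\le r_*$. Let $\rho(\tau)$ be the sum $\langle\phi_\tau\rangle_{z,r}$ truncated at an arbitrary order. By (1),
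$$\rho(\tau)\le r+C\int_0^\tau\rho$$
as long as $\rho\le r_*$. For $r<e^{-C}r_*$, Gronwall's inequality gives $\rho(1)\le r_*$. This bound is independent of $z$ and of the order of truncation. ∎

**Proof of Theorem A.** In both cases $mw$ is SNQ and $E^m\subset E^{mw}$. By Theorem D or Remark 4, the formal linearization tangent to the identity lies in $F^{mw}$. It is real, by uniqueness. The Borel theorem realizes it as the Taylor series of some $\Phi\in E^{mw}$.

Then $\Phi^{-1}\circ g\circ\Phi\in E^{mw}$ has Taylor series $\Lambda$. Proposition 5, applied to the weight $mw$, linearizes it by some $\phi\in E^v$. The map $\Phi\circ\phi\in E^v$ linearizes $g$. If $mw$ is derivation closed, then $(mw)(\kappa n+c)\preceq(mw)(\kappa n)$. ∎

**Remark (sinks and sources).** In the remaining real nonresonant cases there is no loss, for any weight $m$. By inversion, assume $\|\Lambda\|<\theta<1$. After a polynomial change of variables, $g=\Lambda+h$ with $h=O(|z|^M)$ and $\theta^M\|\Lambda^{-1}\|<1$. For small $|z|$ and $r$,
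$$|g(z)|\le\theta|z|,\qquad\langle g\rangle_{z,r}\le\theta r,\qquad\|h\|_{z,r}\le C(|z|+r)^M.$$
By (1), the classical limit $\lim\Lambda^{-i}g^i=\mathrm{id}+\sum_{i\geq0}\Lambda^{-i-1}h\circ g^i$ converges in $E^m$. Its inverse linearizes $g$.

## 6. Lower bounds

The germs $g$ and $g^{-1}$ have the same regularity and the same linearizations. Their functions $\Omega$ are comparable. So we may assume that $\kappa=1+b/a$, where $a=a_-$ and $b=b_+$. If $\phi$ is a linearization, so is $\phi\circ D\phi(0)^{-1}$. Hence it suffices to consider linearizations tangent to the identity.

Choose eigenvalues $\lambda,\mu$ with $|\lambda|=e^{-a}$ and $|\mu|=e^b$. Choose unit vectors $x_0,y_0$ in corresponding real invariant lines or planes. Projection onto these gives complex-valued linear forms $\xi(x),\eta(y)$ of norm $1$ with
$$\xi\circ\Lambda=\lambda\xi,\qquad\eta\circ\Lambda=\mu\eta,\qquad\xi(x_0)=\eta(y_0)=1 .$$
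Put $z_j=\Lambda^j(x_0,y_0)$.

Smooth linearizations of a saddle are not unique. We use the fact that their jets along the stable manifold are.

### Jets along the stable space

Let $\mathcal P_k$ be the space of smooth maps $\mathbb R^d\to\mathbb R^d$ that are homogeneous polynomials of degree $k$ in $y$. Put $Tu=u\circ\Lambda-\Lambda u$.

*Uniqueness.* Let $u$ be a map of this type, defined only for $|x|<\rho$. Suppose $Tu=0$ and $u=O(|z|^2)$. By nonresonance, the coefficients of $u$ are flat at $x=0$. Thus $u=\Lambda^{-i}u\circ\Lambda^i\to0$, so $u=0$.

*Existence.* For $k\ge2$, $T$ maps $\mathcal P_k$ onto itself. On polynomials this follows from nonresonance. If $Q\in\mathcal P_k$ vanishes to order $M$ at $x=0$, a solution is
$$T^{-1}Q=-\sum_{i\ge0}\Lambda^{-i-1}Q\circ\Lambda^i.\tag{11}$$
Each derivative of the $i$-th term is locally $O(e^{i(a_++bk-aM)})$. So the series converges in $C^\infty$ for large $M$.

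**Lemma 6.** For $k\ge2$ let $h^{(k)}=Q_k+O(|y|^{k+1})$ with $Q_k\in\mathcal P_k$. Suppose that $[h^{(k)}]_n\le2^{-k}C^{n+1}m_n$ on $\mathbb R^d$. Then there are $\varepsilon_k\in[0,1]$ such that
$$g=\Lambda+\sum_k\varepsilon_kh^{(k)}\in E^m$$
has the following property. Every smooth linearization $\phi$ tangent to the identity satisfies, for all large $j$ and all $k\ge j$,
$$[\phi]_k(\Lambda^jx_0,0)\ge\frac{e^{-bjk}}{4k}\,\big|T^{-1}Q_k(z_j)\big| .$$

*Proof.* First let the $\varepsilon_k$ be arbitrary. Put $h=g-\Lambda=O(|y|^2)$ and $\phi=\mathrm{id}+u$, so that $Tu=h\circ\phi$. Let $h_k,u_k$ be the terms of degree $k$ in the Taylor expansions in $y$. The $u_k$ are defined for $|x|<\rho$, with $\rho$ independent of $k$.

For small $x$, the $g$-orbit of $\phi(x,0)$ stays near $0$. There $g$ expands $|y|$, so $\phi(x,0)$ lies in $\{y=0\}$. Hence $h\circ\phi=O(|y|^2)$, and uniqueness gives $u_0=u_1=0$.

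For $k\ge2$, $Tu_k-h_k$ is then a universal polynomial in the $h_i,u_i$ with $i<k$ and their derivatives. By induction and uniqueness, $u_k$ is the restriction to $|x|<\rho$ of
$$U_k=\varepsilon_kT^{-1}Q_k+R_k .$$
Here $R_k\in\mathcal P_k$ is determined by $\varepsilon_2,\dots,\varepsilon_{k-1}$ and does not depend on $\phi$.

Now choose the $\varepsilon_k$ successively. For each $j\in\{1,\dots,k\}$, the set of $\varepsilon_k$ with $|U_k(z_j)|<|T^{-1}Q_k(z_j)|/(4k)$ has diameter at most $1/(2k)$. Choose $\varepsilon_k\in[0,1]$ outside these $k$ sets. Finally, when $e^{-aj}<\rho$,
$$|U_k(z_j)|\le e^{bjk}\,[\phi]_k(\Lambda^jx_0,0).\qquad∎$$

### Cut-offs adapted to one orbit

For $p\ge2$ let $I=I(p)$ be the least integer with $e^{-a(I-1)}\alpha_p\le1/(4e)$. Then $I(p)\to\infty$ and $I(p)\le C+C\log\alpha_p$.

Apply Lemma 1 with $N=p$, $t=\alpha_p$ and $\vartheta=e^{-a}$. Let $\chi_p$ be the cut-off with $R=e^{-a(I-1)}$, and $\tilde\chi_p$ the one with $R=e^{-aI}$. Since $|\Lambda^ix_0|=e^{-ai}$,
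$$\chi_p(\Lambda^ix_0,0)=\mathbf 1_{i\ge I},\qquad\tilde\chi_p(\Lambda^ix_0,0)=\mathbf 1_{i\ge I+1}.\tag{12}$$
In both cases $e^{-2a}/(4e)\le\sigma\le1/(4e)$. If $P$ is homogeneous of degree $p$ with $[P]_p\le m_p$, then (5) gives
$$[P\chi_p]_n+[P\tilde\chi_p]_n\le2^{-p}C^{n+1}m_n.\tag{13}$$

### Proof of Theorem B

For $k\ge2$ put $l=\lfloor kb/a\rfloor$, $p=k+l=\lfloor\kappa k\rfloor$ and $I=I(p)$. Then $|\lambda^l\mu^k|\ge1$. Choose $\zeta\in\mathbb C$ of modulus $1$ such that $\zeta(\lambda^l\mu^k)^I$ is positive. Define
$$P=m_p\operatorname{Re}(\zeta\,\xi^l\eta^k)\,x_0,\qquad h^{(k)}=P\cdot(\chi_p-\tilde\chi_p).$$
By (13), Lemma 6 applies with $Q_k(x,y)=P(x,y)\,(\chi_p-\tilde\chi_p)(x,0)$. Each $h^{(k)}$ vanishes near $0$, so $g-\Lambda$ is flat.

The map $Q_k$ vanishes near $x=0$, so (11) applies. By (12), for $j\le I$ exactly one term of (11) is nonzero at $z_j$. Thus
$$|T^{-1}Q_k(z_j)|=|\Lambda^{j-I-1}P(z_I)|=e^{a(I+1-j)}\,m_p\,|\lambda^l\mu^k|^I\ge m_p .$$
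Given $\phi$ and $U$, fix a large $j$ with $(\Lambda^jx_0,0)\in U$. For all large $k$ we have $j\le\min(k,I)$. Lemma 6 gives
$$\sup_U\,[\phi]_k\ge\frac{e^{-bjk}}{4k}\,m_{\lfloor\kappa k\rfloor}.\qquad∎$$

### Proof of Theorem C

Sufficiency is Theorem A(a) with $d=2$.

For necessity, take coordinates with $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)=\operatorname{diag}(\lambda,\mu)$ and $z_0=(1,1)$. Call a triple $(l,k,i)$ with $l+k\geq 2$ *small* if $|\lambda^l\mu^k/\lambda_i-1|\le1/2$. The divisors of all other triples are bounded below. Small triples satisfy $l+k=\kappa k+O(1)$, so there are finitely many for each $k$.

For each $k\ge2$, choose a small triple minimizing $|\lambda^l\mu^k-\lambda_i|$, and call the minimum $D_k$. Put $p=l+k$, $I=I(p)$ and
$$h^{(k)}=m_p\,x^ly^k\,\chi_p\,e_i .$$
If there is no small triple, put $h^{(k)}=0$. Let $g$ be given by Lemma 6.

On $|x|\le e^{-aI}$ we have $Q_k=m_px^ly^ke_i$. By uniqueness and continuity, on that set
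$$T^{-1}Q_k=\frac{m_p\,x^ly^k}{\lambda^l\mu^k-\lambda_i}\,e_i .$$
By (12), $Q_k(z_n)=0$ for $n<I$. So $T^{-1}Q_k(z_j)=\Lambda^{j-I}\,T^{-1}Q_k(z_I)$ for $j\le I$. Consequently
$$|T^{-1}Q_k(z_j)|=|\lambda_i|^j\,\Big|\frac{\lambda^l\mu^k}{\lambda_i}\Big|^I\,\frac{m_p}{D_k}\ge|\lambda_i|^j\,2^{-I}\,\frac{m_p}{D_k}.$$
Since $m$ is derivation closed, $I=O(k)$.

Suppose $g$ has a linearization in $E^v$. Fix a large $j$. Lemma 6 gives $m_p/D_k\le C^k(mw)(\kappa k)$ for large $k$. Both weights are derivation closed, so $1/D_k\le C^kw_{l'+k}$ for every small triple $(l',k,i')$.

Thus $|\lambda^l\mu^k-\lambda_i|^{-1}\le C^{l+k}w_{l+k}$ for all triples. Since $w$ is nondecreasing, $\Omega(n)\preceq w_n$. ∎
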